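\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=140mm,height=21cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{alg}[theorem]{Algorithm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\Spec}{Spec}
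\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inom}{in}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Relative Realizability of Tropical Curves via Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $E$ be a plane in a torus, and let $C$ be a tropical fan curve in
  $\trop(E)$. Gathmann, Schmitz, and Winstel proved that an algebraic cycle in
  $E$ tropicalizes to $C$ if and only if it does so after projecting to each
  basis of the matroid of $E$, and they derived from this an algorithm that
  decides whether $C$ is realizable in $E$. We give a short proof of their
  theorem, starting from the definition of tropicalization by initial ideals.
  It consists of an extremal argument on a single circuit and a length
  computation on a curve, and it needs neither flats nor tropical elimination
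  theory. We also deduce the algorithm, including the dimension of the
  realization space and the test for irreducible realizations.
\end{abstract}

\maketitle

\section{Introduction}

Tropicalization replaces a curve in an algebraic torus by a finite set of
weighted rays. Which sets of rays arise becomes a delicate question once the
curve is required to lie on a given surface. In the \emph{relative realization
problem} considered here, this surface is a plane $E$ over an algebraically
closed field of any characteristic. One is given a balanced $1$-dimensional fan
$C$ in $\trop(E)$ and asks for the effective $1$-cycles $Y$ in $E$ with
$\Trop(Y)=C$. Already for the plane $x_0+x_1+x_2+x_3=0$ and a fan of degree $2$
there may be none (see Example \ref{ex-conic}).

Obstructions to realizability were found by Bogart and Katz \cite{BK} and by
Brugall\'e and Shaw \cite{BS}. The latter also observe that the problem amounts
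to prescribing local Newton polygons of a plane curve, which leads to linear
equations and inequations \cite[Section 1.3]{BS}. A complete algorithm is due
to Gathmann, Schmitz, and Winstel. It rests on their main theorem
\cite[Theorem 4.11]{GSW}, the equivalence
\[ \Trop(Y)=C \quad\Longleftrightarrow\quad
   \Trop(\pi^A_*Y)=p^A_*C \;\text{ for all bases $A$ of the matroid of $E$}, \]
in which $\pi^A$ and $p^A$ are the algebraic and the tropical projection to the
coordinates in $A$.

Their proof has two halves. That projection commutes with tropicalization is
taken from the elimination theorem of Sturmfels and Tevelev \cite{ST}, which
relies on tropical compactifications and toric intersection theory. To see that
the projections determine a tropical cycle, they subdivide $\trop(E)$ by chains
of flats \cite{AK}, compute the images of the cones, attach a rank and an
adapted basis to each chain, and run a descending induction on this rank
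\cite[Section 3]{GSW}. Birkmeyer and Gathmann follow the same plan over a
valued field \cite[Theorem 3.5]{BG}. The closest earlier result to the second
half is a lemma of Fran\c{c}ois and Rau \cite[Lemma 9.4]{FR}, who also work
with chains of flats. It says that a non-zero cycle in the fan of a non-free
matroid survives the deletion of some element that is not a coloop.

The purpose of this paper is to give a simpler proof. After fixing notation in
section \ref{sec-curves}, we prove the second half in section
\ref{sec-circuits}. As in \cite{FR} we forget one coordinate at a time. Our
contribution is a rule that finds this coordinate at once: \emph{fix any
circuit, take a ray whose minimum over the circuit is attained as few times as
possible, and forget a coordinate at which it is attained.} No other ray then
has the same image, so nothing can cancel (see Proposition
\ref{prop-reconstruct}). This replaces the subdivision, the rank of a chain,
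the adapted bases, and the induction over the cones.

In section \ref{sec-realize} we obtain the first half from the description of
$\Trop(Y)$ by orders of vanishing on the smooth model of $Y$. This description
is well known, see e.\,g.\ \cite{Spe} and \cite[Sections 2 and 3]{ST}. We derive
it in a few lines from the definition, so that no work is left to a reference.
The main theorem follows, for cycles with arbitrary integer multiplicities and
for linear varieties of any dimension (see Theorem \ref{thm-main}). Beyond the
definitions needed to state it, the proof uses only the normalization of
algebraic curves.

Finally, we pass from the theorem to the algorithm. Here we follow
\cite[Sections 4.3 and 4.4]{GSW}, except that degrees are compared by counting
the zeros and poles of one function instead of using toric Chow rings
\cite{FS}. The explicit criteria that are derived from the algorithm in
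\cite[Section 5]{GSW} are not discussed.

\section{Tropical Curves} \label{sec-curves}

Only $1$-dimensional fans will occur as cycles, and for these the notions of
\cite{AR} take a very simple form.

\begin{convention}[Coordinates]
  Let $N=\{0,\dots,n\}$. For $\emptyset\neq A\subset N$ we consider the space
  $\RR^A/\RR\one$ with lattice $\Lambda^A=\ZZ^A/\ZZ\one$, where
  $\one=(1,\dots,1)$. The projection $\RR^N/\RR\one\to\RR^A/\RR\one$ is called
  $p^A$. For $v\in\Lambda^A$ we write $\overline v\in\ZZ^A$ for the
  representative with smallest coordinate $0$.
\end{convention}

\begin{notation}[Weighted fans]
  A \emph{weighted fan} in $\RR^A/\RR\one$ is a finite formal sum
  \[ C=\sum_u m(u)\,\rho(u), \qquad m(u)\in\ZZ, \]
  where $u$ runs over the primitive vectors of $\Lambda^A$ and $\rho(u)$ stands
  for the ray through $u$. The \emph{rays of $C$} are those with $m(u)\neq0$.
  We extend the symbol $\rho$ to all lattice vectors by $\rho(ku)=k\,\rho(u)$
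  for integers $k\ge0$.

  We call $C$ a \emph{tropical $1$-cycle} if it is balanced, i.\,e.\ if
  $\sum_u m(u)\,\overline u=d\cdot\one$ for some integer $d$. This integer is
  the \emph{degree} of $C$. A \emph{tropical curve} is a tropical $1$-cycle
  with all $m(u)\ge0$. Its degree is positive unless $C=0$.
\end{notation}

\begin{construction}[Push-forward]
  A linear map $p$ of lattices acts on weighted fans by the homomorphism $p_*$
  with $p_*\rho(v)=\rho(p(v))$. This is the usual push-forward, since for a
  primitive $u$ the lattice length of $p(u)$ is the lattice index that appears
  in \cite[Section 4]{AR}. Clearly $(q\circ p)_*=q_*\circ p_*$, and $p_*$ takes
  tropical curves to tropical curves.
\end{construction}

\section{Projections and Circuits} \label{sec-circuits}

Let $M$ be a loop-free matroid on $N$. All we need to know about $M$ is that a
set containing no circuit is contained in a basis.

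\begin{definition}[Bergman fans]
  For a circuit $Z$ and a vector $v$, let $\mu_Z(v)$ be the number of indices
  $i\in Z$ with $v_i=\min_{j\in Z}v_j$. It does not change if $v$ is multiplied
  by a positive number or shifted by a multiple of $\one$. The \emph{Bergman
  fan} of $M$, regarded just as a set, is
  \[ B(M)=\{v\in\RR^N/\RR\one:\ \mu_Z(v)\ge2\text{ for all circuits $Z$}\}. \]
\end{definition}

\begin{proposition}[Some projection is non-zero] \label{prop-reconstruct}
  Let $D\neq0$ be a weighted fan whose rays lie in $B(M)$. Then $p^A_*D\neq0$
  for some basis $A$ of $M$.
\end{proposition}

\begin{proof}
  Let $I\subset N$ be a minimal non-empty set with $D':=p^I_*D\neq0$. It is
  enough to show that $I$ contains no circuit, for then $I$ lies in a basis $A$
  and $p^I$ factors through $p^A$.

  Suppose that $Z\subset I$ is a circuit. Every ray of $D'$ is the image of a
  ray of $D$, and so has $\mu_Z\ge2$. Choose $u\in\ZZ^I$ spanning a ray of $D'$
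  with $\mu_Z(u)$ as small as possible. Choose distinct $i,j\in Z$ at which $u$
  attains its minimum over $Z$, and let $q$ be the projection that forgets the
  coordinate $i$. As $u$ is not constant and $u_i=u_j$, we have $q(u)\neq0$
  modulo $\one$.

  A second ray of $D'$ with the same image under $q$ would be spanned by a real
  vector $v$ that differs from $u$ exactly in the coordinate $i$. But
  \[ \mu_Z(v)=\mu_Z(u)-1 \;\text{ if $v_i>u_i$},
     \qquad \mu_Z(v)=1 \;\text{ if $v_i<u_i$}, \]
  and both contradict the choice of $u$. So the ray through $q(u)$ receives
  exactly one contribution in $q_*D'$, and this contribution is non-zero. Hence
  $p^{I\setminus\{i\}}_*D=q_*D'\neq0$, contrary to the minimality of $I$.
\end{proof}

\begin{example}
  Let $M$ have the single circuit $Z=N=\{0,1,2,3\}$, and let
  $D=\rho(e_0+e_3)-\rho(e_0)-\rho(e_3)$, where the $e_i$ are the unit vectors.
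  Forgetting the coordinate $0$ or $3$ sends $D$ to zero. The values of $\mu_Z$
  on the three rays are $2$, $3$, and $3$. So the proof selects $u=(1,0,0,1)$
  and forgets the coordinate $1$ or $2$, and in both cases $D$ survives.
\end{example}

\section{Realizability in a Plane} \label{sec-realize}

\subsection{Tropicalization of curves}

From now on $K$ is an algebraically closed field, and algebraic curves are
reduced and irreducible. Let $X^A=\Spec K[x_i/x_j:i,j\in A]$ be the torus with
homogeneous coordinates indexed by $A$. We write $X=X^N=\Spec S_0$.

\begin{construction}[Tropicalization] \label{constr-trop}
  We use the same definition as \cite{GSW}; see also \cite[Chapter 3]{MS}. For
  $w\in\RR^N/\RR\one$, the initial form of $\sum_\nu a_\nu x^\nu\in S_0$ is the
  sum of its non-zero terms of least weight $w\cdot\nu$. The initial forms of
  the elements of an ideal $I$ generate the ideal $\inom_w(I)$. A subvariety
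  $Y\subset X$ with ideal $I$ determines the set
  $\trop(Y)=\{w:\inom_w(I)\neq S_0\}$, which is the support of a rational fan
  of dimension $\dim Y$. If $Y$ is a curve we put
  \[ \Trop(Y)=\sum_u m(u)\,\rho(u) \quad\text{with}\quad
     m(u)=\sum_Q\operatorname{length}\,(S_0/\inom_u(I))_Q, \]
  where $Q$ runs over the minimal primes of $\inom_u(I)$. This is extended
  linearly to algebraic $1$-cycles.
\end{construction}

For a curve $Y\subset X$ let $\tilde Y$ be the smooth projective curve with
function field $K(Y)$. A point $P\in\tilde Y$ has a local ring $\OO_P$ and an
\emph{order vector}
\[ v_P=\bigl(\ord_P(x_i/x_j)\bigr)_{i\in N}\in\Lambda^N. \]
This vector does not depend on $j$, and it is zero for all but finitely many
$P$. A monomial $x^\nu\in S_0$ has order $v_P\cdot\nu$ at $P$. To compare the
order vectors with $\Trop(Y)$ we need a classical formula, cf.\
\cite[Example 1.2.3]{Ful}.

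\begin{lemma}[Counting zeros] \label{lem-length}
  Let $T\subset K(Y)$ be a finitely generated $K$-algebra with fraction field
  $K(Y)$, and let $0\neq t\in T$. Then
  $\dim_K T/tT=\sum_{P:\,T\subset\OO_P}\ord_P(t)$.
\end{lemma}

\begin{proof}
  Let $T'$ be the normalization of $T$. Then $T'/T\cong tT'/tT$ is a finitely
  generated torsion module over the $1$-dimensional domain $T$, so it has
  finite dimension over $K$. The two filtrations $tT\subset T\subset T'$ and
  $tT\subset tT'\subset T'$ therefore give $\dim T/tT=\dim T'/tT'$. The
  localizations of $T'$ at its maximal ideals are the rings $\OO_P$ that
  contain $T$, so $T'/tT'$ is the product of the corresponding $\OO_P/t\OO_P$.
\end{proof}

\begin{lemma}[Tropicalization by order vectors] \label{lem-orders}
  For every curve $Y\subset X$ we have
  $\Trop(Y)=\sum_{P\in\tilde Y}\rho(v_P)$.
\end{lemma}

\begin{proof}
  Extend a given primitive vector $u$ to a basis of $\Lambda^N$. The dual basis
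  gives monomial coordinates $t,y_2,\dots,y_n$ on $X$ of $u$-weights
  $1,0,\dots,0$. Let $I$ be the ideal of $Y$, let $T$ be the image of
  $K[t,y^{\pm1}]$ in $K(Y)$, and set
  \[ J=\{g(0,y):g\in I\cap K[t,y^{\pm1}]\}, \qquad\text{so that}\qquad
     T/tT=K[y^{\pm1}]/J. \]
  Up to powers of $t$, the initial forms of the elements of $I$ are exactly the
  elements of $J$. Thus $S_0/\inom_u(I)=(K[y^{\pm1}]/J)\otimes_K K[t^{\pm1}]$.
  A composition series of the first factor filters this ring by $\dim T/tT$
  copies of $K[t^{\pm1}]$, each of which contributes $1$ to $m(u)$. By Lemma
  \ref{lem-length} we get
  \[ m(u)=\dim T/tT=\sum_{P:\,T\subset\OO_P}\ord_P(t). \]
  Now $T\subset\OO_P$ means that all $y_j$ have order $0$ at $P$ and $t$ has
  some order $k\ge0$, i.\,e.\ that $v_P=ku$. So the sum on the right is the
  coefficient of $\rho(u)$ in $\sum_P\rho(v_P)$.
\end{proof}

\subsection{Projecting to the bases}

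We now place our curves in a linear variety.

\begin{construction}[Linear varieties and their projections]
    \label{constr-linear}
  Let $L$ be an ideal of $R=K[x_0,\dots,x_n]$ that is generated by linear forms
  and contains no variable, and let $E\subset X$ be its zero set. The linear
  dependencies among $x_0,\dots,x_n$ in $R/L$ define a loop-free matroid $M$ on
  $N$.

  A circuit $Z$ of $M$ is the support of a linear form $\ell\in L$. If
  $\mu_Z(w)=1$, the initial form of $\ell/x_0$ is a single term, hence a unit
  of $S_0$. This shows that $\trop(E)\subset B(M)$.

  For a basis $A$ the map $K[x_i:i\in A]\to R/L$ is an isomorphism, and we
  write $f_A$ for the preimage of $f\in R/L$. Thus $E$ and $X^A$ are both open
  subsets of the projective space $\Proj(R/L)$, and the projection
  $\pi^A:E\to X^A$ is the inclusion. The push-forward $\pi^A_*$ sends a curve
  in $E$ to its closure in $X^A$.
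\end{construction}

The case $\dim E=2$ of the following statement is \cite[Theorem 4.11]{GSW}.

\begin{theorem}[Gathmann--Schmitz--Winstel] \label{thm-main}
  Let $Y$ be an algebraic $1$-cycle in $E$ and $C$ a tropical $1$-cycle in
  $\trop(E)$, both with arbitrary integer multiplicities. Then $\Trop(Y)=C$ if
  and only if $\Trop(\pi^A_*Y)=p^A_*C$ for all bases $A$ of $M$.
\end{theorem}

\begin{proof}
  A curve in $E$ and its closure in $X^A$ have the same smooth model, and the
  order vectors of the closure are the vectors $p^A(v_P)$. So by Lemma
  \ref{lem-orders} and linearity we have $\Trop(\pi^A_*Y)=p^A_*\Trop(Y)$.
  Setting $D=\Trop(Y)-C$, we thus have to show that $D=0$ if and only if
  $p^A_*D=0$ for all bases $A$. The ideal of each component of $Y$ contains
  that of $E$, so the rays of $D$ lie in $\trop(E)\subset B(M)$. Now apply
  Proposition \ref{prop-reconstruct}.
\end{proof}

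\subsection{Plane curves and Newton polygons}

It remains to turn the theorem into an algorithm. For the rest of the paper $E$
is a plane, so that every basis $A$ has three elements. By a \emph{polygon} we
mean a lattice polytope in $\RR^A$ on which the sum of the coordinates is
constant; it may be a segment or a point. The Newton polygon $\Newt(g)$ of a
non-zero form $g\in K[x_i:i\in A]$ is the convex hull of its exponents.

\begin{construction}[Newton polygons of tropical curves]
  The \emph{normal fan} of a polygon $\Delta$ is $\sum_u m(u)\,\rho(u)$, where
  $m(u)$ is the lattice length of the face of $\Delta$ on which $u$ is minimal.
  Every tropical curve $C$ in $\RR^A/\RR\one$ is the normal fan of a polygon,
  which is unique up to translation. Indeed, in lattice coordinates the edge
  vectors have to be the vectors $m(u)\,u$, turned through a right angle and
  taken in cyclic order, and they close up because $C$ is balanced. We denote
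  by $\Newt(C)$ the translate on which each of the three coordinates has
  minimum $0$.
\end{construction}

\begin{lemma}[Curves in a $2$-dimensional torus] \label{lem-newton}
  Let $g\in K[x_i:i\in A]$ be a non-zero form with divisor $\dv(g)$ on $X^A$,
  and let $C$ be a tropical curve in $\RR^A/\RR\one$. Then $\Newt(g)=\Newt(C)$
  if and only if $\Trop(\dv(g))=C$ and no variable divides $g$.
\end{lemma}

\begin{proof}
  No variable divides $g$ exactly if each coordinate has minimum $0$ on
  $\Newt(g)$. So we only need the standard fact that $\Trop(\dv(g))$ is the
  normal fan of $\Newt(g)$. Both fans are additive under products and vanish
  for monomials, so we may assume that $g$ is irreducible and not a monomial.
  Take the notation of the proof of Lemma \ref{lem-orders}. Up to a monomial
  factor we have $g=g_0(y)+t\,g_1(y)+\cdots$ with $g_0\neq0$, and then
  $J=(g_0)$. Hence $m(u)=\dim K[y^{\pm1}]/(g_0)$ is the difference of the
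  extreme exponents of $g_0$. This is the lattice length of the face of
  $\Newt(g)$ on which $u$ is minimal.
\end{proof}

\subsection{Deciding realizability}

The plane $E$ is the complement of the lines $x_i=0$ in
$\Proj(R/L)\cong\PP^2$. By passing to the equation of the closure, we identify
the effective $1$-cycles of degree $d$ in $E$ with the classes
$[f]\in\PP((R/L)_d)$ of forms that are divisible by none of $x_0,\dots,x_n$. If
$Y$ corresponds to $[f]$, then $\pi^A_*Y=\dv(f_A)$. The \emph{realization
space} $\Real(C)$ of a tropical curve $C$ in $\trop(E)$ is the set of effective
$1$-cycles $Y$ in $E$ with $\Trop(Y)=C$, and $C$ is \emph{realizable} if this
set is non-empty.

\begin{lemma}[Degrees] \label{lem-degree}
  For every $1$-cycle $Y$ in $X$ we have $\deg\Trop(Y)=\deg Y$.
\end{lemma}

\begin{proof}
  We may assume that $Y$ is a curve. Let $t=\ell/x_0$ for a general linear form
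  $\ell$. At the finitely many $P$ with $v_P\neq0$ we then have
  $\ord_P(t)=\min_i\ord_P(x_i/x_0)=-(\overline{v_P})_0$. The remaining points
  are those for which $\OO_P$ contains the coordinate ring $K[Y]$. As $t$ has
  as many zeros as poles on $\tilde Y$, Lemma \ref{lem-length} gives
  \[ \deg Y=\dim K[Y]/(t)=\sum_{v_P=0}\ord_P(t)
     =\sum_{v_P\neq0}(\overline{v_P})_0. \]
  By Lemma \ref{lem-orders} the last sum is the degree of $\Trop(Y)$.
\end{proof}

\begin{corollary}[The realization space] \label{cor-real}
  For a tropical curve $C$ of degree $d$ in $\trop(E)$ we have
  \[ \Real(C)=\{[f]\in\PP((R/L)_d):\
     \Newt(f_A)=\Newt(p^A_*C)\text{ for all bases $A$}\}. \]
\end{corollary}

\begin{proof}
  All cycles in $\Real(C)$ have degree $d$ by Lemma \ref{lem-degree}. Every
  $i\in N$ lies in a basis. So by Lemma \ref{lem-newton} the condition on the
  right says that no $x_i$ divides $f$, and that the cycle $Y$ corresponding to
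  $[f]$ satisfies $\Trop(\pi^A_*Y)=p^A_*C$ for all $A$. By Theorem
  \ref{thm-main} the latter means $\Trop(Y)=C$.
\end{proof}

A form has Newton polygon $\Delta$ precisely if its coefficients are zero
outside $\Delta$ and non-zero at the vertices of $\Delta$. Since the
coefficients of $f_A$ depend linearly on $f$, we recover
\cite[Algorithm 4.15]{GSW}.

\begin{alg}[Realizability] \label{algorithm}
  Let $C$ be a tropical curve in $\trop(E)$.
  \begin{enumerate}
  \item Find $d=\deg C$ and the polygons $\Delta_A=\Newt(p^A_*C)$ for all bases
    $A$.
  \item Find the linear space $V$ of all $f\in(R/L)_d$ such that each $f_A$ has
    all its exponents in $\Delta_A$.
  \item List the linear forms $\lambda_1,\dots,\lambda_s$ on $V$ that give the
    coefficients of the $f_A$ at the vertices of the $\Delta_A$.
  \end{enumerate}
  By Corollary \ref{cor-real} we have
  $\Real(C)=\PP(V)\setminus\{\lambda_1\cdots\lambda_s=0\}$. As $K$ is infinite,
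  $C$ is realizable if and only if no $\lambda_k$ is identically zero. In this
  case $\Real(C)$ is irreducible of dimension $m=\dim V-1$. Moreover, if
  $f_0,\dots,f_m$ is a basis of $V$, then each $\lambda_k(\sum_j c^jf_j)$ is a
  non-zero polynomial in $c$ of degree at most $m$. So $\sum_j c^jf_j$ is an
  explicit realization for all but at most $sm$ values of $c\in K$.
\end{alg}

A tropical curve splits into two tropical curves in only finitely many ways.
Irreducible realizability is therefore decided by finitely many runs of the
algorithm and the following dimension count, which is that of
\cite[Proposition 4.16]{GSW}.

\begin{proposition}[Irreducible realizations]
  A realizable tropical curve $C\neq0$ is the tropicalization of a reduced and
  irreducible curve in $E$ if and only if
  \[ \dim\Real(C_1)+\dim\Real(C_2)<\dim\Real(C) \]
  whenever $C=C_1+C_2$ with non-zero realizable tropical curves $C_1$ and
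  $C_2$.
\end{proposition}

\begin{proof}
  Consider such a splitting, with degrees $d_1,d_2>0$. The multiplication map
  \[ \PP((R/L)_{d_1})\times\PP((R/L)_{d_2})\to\PP((R/L)_{d_1+d_2}) \]
  has closed image, and its fibers are finite by unique factorization. So it
  maps $\Real(C_1)\times\Real(C_2)$ onto a constructible subset of $\Real(C)$
  of dimension $\dim\Real(C_1)+\dim\Real(C_2)$. If the inequality fails, this
  subset is dense in the irreducible variety $\Real(C)$. Then all of $\Real(C)$
  lies in the closed image, and thus consists of reducible forms.

  If the inequality holds for all splittings, these finitely many subsets do
  not cover $\Real(C)$. They contain all reducible forms in $\Real(C)$, because
  a non-zero effective cycle has non-zero tropicalization by Lemma
  \ref{lem-degree}. Hence $\Real(C)$ contains an irreducible form.
\end{proof}

\begin{example}[A non-realizable conic] \label{ex-conic}
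  Let $L=(x_0+x_1+x_2+x_3)$, and consider the curve
  $C=\rho(2,2,0,0)+\rho(0,0,2,1)+\rho(0,0,0,1)$ from \cite[Section 5]{GSW}. The
  polygon $\Delta_{\{0,1,2\}}$ is the segment joining the exponents of $x_0^2$
  and $x_1^2$, so a realization $f$ would be a form in $x_0$ and $x_1$ alone.
  Substituting $x_0=-x_1-x_2-x_3$ shows that $f_{\{1,2,3\}}$ is symmetric in
  $x_2$ and $x_3$. But $\Delta_{\{1,2,3\}}$ is the triangle spanned by the
  exponents of $x_1x_2$, $x_2^2$, and $x_3^2$, which lacks this symmetry. Hence
  $C$ is not realizable in any characteristic.
\end{example}

\end{document}
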